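# A SHORT PROOF OF TIGHTNESS FOR A FAMILY OF RECURSION EQUATIONS

Claude

*Autonomous unpublished manuscript*

Bramson and Zeitouni proved that the solutions of a general family of recursion equations are tight after centering at their medians. The family includes the recursions for the maximal displacement of branching random walk and for the cover time of binary trees. We give a short, self-contained proof of their theorem, under slightly weaker assumptions. The main step is an elementary inequality of good-$\lambda$ type for two random variables, which replaces their deconvolution argument.

*Key words and phrases.* Tightness, recursion equations, branching random walk, good-$\lambda$ inequality.

## 1. Introduction

The rightmost particle of a branching random walk (BRW) has been studied at least since Hammersley [11] obtained a law of large numbers for its position. A finer question is whether the fluctuations of this position about its median remain of order one. A similar question arises for the cover time of a regular tree, whose leading order was found by Aldous [3]. Both problems lead to recursions in which a nonlinear map alternates with a random displacement. Bramson and Zeitouni [5] proved a general tightness theorem for such recursions (see also their expository account [4]). Our purpose is to give a short proof of that theorem.

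We begin with the basic example. A particle starts at $0$, takes a step with distribution function $G$, and is then replaced by $k\ge1$ particles with probability $p_k$. The new particles repeat this procedure independently. Let $\mathcal M_n$ be the largest position occupied at time $n$, and let $F_n$ be its distribution function. For any distribution function $F$, write $\bar F=1-F$ and $\operatorname{Med}(F)=\inf\{x:F(x)\ge1/2\}$. If $N$ has distribution function $G$, conditioning on the first step gives

$$
\bar F_{n+1}(x)=E\,Q(\bar F_n(x-N)),\qquad Q(s)=1-\sum_{k\ge1}p_k(1-s)^k, \tag{1.1}
$$

with $\bar F_0(x)=\mathbf 1_{\{x<0\}}$. In this case, the result of [5] is the following.

**Theorem 1.1.** *Suppose that $p_1<1$ and that $\sum_k k^{1+\theta^*}p_k<\infty$ for some $\theta^*\in(0,1]$. Suppose also that, for some $a,M_0>0$,*

$$
\bar G(x+h)\le e^{-ah}\bar G(x)\qquad\text{for all }x\ge0,\ h\ge M_0. \tag{1.2}
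$$

*Then $\{\mathcal M_n-\operatorname{Med}(F_n)\}_{n\ge0}$ is tight.*

The main result of [5] is its Theorem 2.5, which is contained in Theorem 2.4 below. It allows the law of the displacement to depend on both time and position. This generality is used in Section 4.2 of [5] to treat the cover time. That application relies only on the statement of the theorem, and we do not repeat it.

Several other approaches to tightness are available for particular models. The short argument of Dekking and Host [9] applies when the increments are bounded on one side. For homogeneous BRW, under suitable integrability conditions, moment methods identify the centering [1, 12] and yield convergence in law [2]. For certain models in random environment, tightness has been obtained by counting zero-crossings [7, 8]. These results do not cover the general recursions of [5]. The closest later work known to us is that of Fang [10], who treats time-dependent BRW with dependent siblings and shortens part of the argument of [5]. His proof retains its central step. Given a point where the convolved tail is nearly flat, one finds a nearly flat point of the original tail, by truncating the convolution and analyzing several cases.

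Our proof keeps two ideas from [5]. The first is to control the right tail and then to reach the rest of the distribution in a bounded number of steps of the recursion. The second is the quantity to be controlled. We show that the tails $u=\bar F_n$ satisfy

$$
u(x-M)\ge\rho\,u(x)-K\,u(x)^{1+\theta},
$$

where $\rho>1$ and the constants do not depend on $n$. This is a rearrangement of the bound on the Lyapunov function of [5]; see Remark 2.6.

What is new is the way this inequality passes through the convolution. We integrate it, and show that the slack in the inequality pays for the unwanted part of the error term (Lemma 3.3). No flat point has to be located. The device of integrating a comparison between two tail probabilities, and then absorbing a small term, comes from the good-$\lambda$ inequalities of Burkholder and Gundy [6]. The final step is also simpler than in [5], since we follow values of $\bar F_n$ through the recursion, rather than ratios of values.

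In Section 2, we state the general theorem and deduce it from the above inequality. The inequality is proved in Section 3. Theorem 1.1 is derived in Section 4, and Section 5 contains a question. None of the proofs relies on a result from the literature.

## 2. Definitions and statement of main result

Throughout, "increasing" and "decreasing" are meant in the weak sense. Let $\mathcal D$ be the set of functions $u$ for which $1-u$ is a distribution function on $\mathbb R$. For each $n\ge0$, we are given an increasing map $Q_n$ of $[0,1]$ onto itself, which is necessarily continuous, and a kernel $\bar G_n$ with $\bar G_n(y,\cdot)\in\mathcal D$ for each $y\in\mathbb R$. For $v\in\mathcal D$, set

$$
(\bar G_n\circledast v)(x)=E\,\bar G_n(V,x-V),\qquad\text{where }P(V>y)=v(y). \tag{2.1}
$$

This is the tail of the position reached from $V$ after one step, when a step from $y$ has tail $\bar G_n(y,\cdot)$. We consider the recursion

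$$
\bar F_{n+1}=T_n\bar F_n,\qquad T_nu=\bar G_n\circledast Q_n(u). \tag{2.2}
$$

There are three assumptions. In each of them, the constants are the same for all $n$. The first concerns $Q_n$ near $0$.

**Assumption 2.1.** There are $m\in(1,2]$ and $\delta_0,c^*,\theta^*>0$ such that

$$
Q_n(s)\ge ms\qquad\text{for }0\le s\le2\delta_0, \tag{2.3}
$$

$$
\frac ts\le\frac{Q_n(t)}{Q_n(s)}\bigl[1+c^*Q_n(s)^{\theta^*}\bigr]\qquad\text{for }0<s<t\le2(\delta_0\wedge s). \tag{2.4}
$$

The second concerns the kernels.

**Assumption 2.2.** There are $a,M_0>0$ and $\alpha\in(1/m,1]$ such that the following hold.

(G1) For each $x$, the function $\bar G_n(y,x-y)$ is increasing in $y$, and $\bar G_n(y,x)$ is decreasing in $y$.

(G2) $\bar G_n(y-h,x+h)\le e^{-ah}\bar G_n(y,x)$ for all $y\in\mathbb R$, $x\ge0$ and $h\ge M_0$.

(G3) $\bar G_n(y,0)\ge\alpha$ for all $y\in\mathbb R$.

The third compares $T_n$ with a fixed pointwise map.

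**Assumption 2.3.** There is a continuous increasing function $\tilde Q:[0,1]\to[0,1]$, with $\tilde Q(0)=0$ and $\tilde Q(s)>s$ on $(0,1)$, that has the following property. For each $\gamma>0$, there is a $B\ge0$ such that, for all $u\in\mathcal D$ and $x\in\mathbb R$,

$$
\tilde Q(u(x+B))-\gamma\le(T_nu)(x)\le\tilde Q(u(x-B))+\gamma. \tag{2.5}
$$

We can now state the main result.

**Theorem 2.4.** *Under Assumptions 2.1–2.3, let $\{\bar F_n\}$ solve (2.2) with $\bar F_0(x)=\mathbf 1_{\{x<0\}}$. Then the distribution functions $F_n(\cdot+\operatorname{Med}(F_n))$, $n\ge0$, are tight.*

Our assumptions are implied by Assumptions 2.1, 2.2 and 2.4 of [5]. There, (G3) is required with $\alpha=1-(\log m)/100$, which exceeds $1/m$ for $m\in(1,2]$, and $\tilde Q$ must satisfy further growth conditions. Theorem 2.4 therefore contains Theorem 2.5 of [5].

We next fix the parameters used in the proof. Choose $\theta\in(0,1\wedge\theta^*]$ and $\rho\in(1,m\alpha)$, and note that $\rho<2$. Since $\rho/\alpha<m$, we may then choose $M\ge M_0$ so large that

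$$
\eta:=e^{-aM}\le\frac16\qquad\text{and}\qquad\kappa:=\frac{(\rho/\alpha)^\theta}{1-4\eta}<m^\theta. \tag{2.6}
$$

For $K>0$, let $\mathcal S(K)$ be the set of $u\in\mathcal D$ such that

$$
u(x-M)\ge\rho\,u(x)-K\,u(x)^{1+\theta}\qquad\text{for all }x\in\mathbb R. \tag{2.7}
$$

These sets increase with $K$, and $\mathbf 1_{\{x<0\}}\in\mathcal S(1)$. The following result is proved in Section 3.

**Theorem 2.5.** *Under Assumptions 2.1 and 2.2, for all sufficiently large $K$, every $T_n$ maps $\mathcal S(K)$ into itself.*

**Proof of Theorem 2.4 assuming Theorem 2.5.** Fix $K\ge1$ such that $\bar F_n\in\mathcal S(K)$ for all $n$. Set $\mu=(1+\rho)/2>1$, and define $\delta\in(0,1)$ by $K\delta^\theta=\rho-\mu$. By (2.7), $\bar F_n(y-M)\ge\mu\bar F_n(y)$ whenever $\bar F_n(y)\le\delta$. Since $\bar F_n$ is decreasing,

$$
\bar F_n(y)\le\delta\quad\Longrightarrow\quad\bar F_n(y+jM)\le\mu^{-j}\quad\text{for all integers }j\ge0. \tag{2.8}
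$$

Let $\varepsilon\in(0,1/2)$. The iterates $\tilde Q^k(\delta)$ increase to a fixed point of $\tilde Q$, which must be $1$. Fix $k$ with $\tilde Q^k(\delta)>1-\varepsilon$. For $\gamma\in(0,1)$, consider the increasing maps

$$
f_-=(\tilde Q-\gamma)\vee0,\qquad f_+=(\tilde Q+\gamma)\wedge1.
$$

As $\gamma\downarrow0$, their $k$th iterates satisfy $f_-^k(\delta)\to\tilde Q^k(\delta)$ and $f_+^k(\gamma)\to\tilde Q^k(0)=0$, by continuity. We can therefore fix $\gamma$ so that $f_-^k(\delta)>1-\varepsilon$ and $f_+^k(\gamma)<\varepsilon$. Take the corresponding $B$ from Assumption 2.3, and take $j$ with $\mu^{-j}\le\gamma$.

Applying (2.5) $k$ times gives, for $n\ge k$ and all $x$,

$$
f_-^k\bigl(\bar F_{n-k}(x+kB)\bigr)\le\bar F_n(x)\le f_+^k\bigl(\bar F_{n-k}(x-kB)\bigr).
$$

We use in turn the lower bound, (2.8) and the upper bound. With $A=2kB+jM$, this gives

$$
\begin{aligned}
\bar F_n(x)\le1-\varepsilon\ &\Longrightarrow\ \bar F_{n-k}(x+kB)\le\delta\\
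&\Longrightarrow\ \bar F_{n-k}(x+kB+jM)\le\gamma\\
&\Longrightarrow\ \bar F_n(x+A)<\varepsilon .
\end{aligned}
$$

The median $b_n=\operatorname{Med}(F_n)$ satisfies $\bar F_n(b_n)\le1/2<\bar F_n(b_n-1)$. Hence

$$
\bar F_n(b_n+A)<\varepsilon\quad\text{and}\quad\bar F_n(b_n-1-A)>1-\varepsilon\qquad\text{for all }n\ge k.
$$

The finitely many $n<k$ do not affect tightness. $\square$

**Remark 2.6.** The Lyapunov function of [5] is

$$
L(u)=\sup_{\{x:\,0<u(x)\le\delta_0\}}\left[\log\frac1{u(x)}+\log_b\Bigl(1+\varepsilon_1-\frac{u(x-M)}{u(x)}\Bigr)_+\right].
$$

Take $\varepsilon_1=\rho-1$ and $b=e^\theta$. Then $L(u)\le\log_bK$ says exactly that the inequality in (2.7) holds wherever $u(x)\le\delta_0$. At other points it is automatic once $K\ge\delta_0^{-\theta}$. So Theorem 2.5 also recovers the bound $\sup_nL(\bar F_n)<\infty$ in Theorem 2.7 of [5]. The proof above uses only that $\bar F_0$ belongs to some $\mathcal S(K)$. It therefore covers all initial conditions with $L(\bar F_0)<\infty$, as in Remark 2.6 of [5].

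## 3. Proof of Theorem 2.5

We treat the two operations in $T_n$ separately. The convolution costs at most a factor $\kappa$ in the constant $K$. The nonlinearity gains a factor $m^{-\theta}$, up to an additive constant.

**Proposition 3.1.** *If $v\in\mathcal S(K)$, then $\bar G_n\circledast v\in\mathcal S(\kappa K)$.*

**Proposition 3.2.** *If $u\in\mathcal S(K)$, then $Q_n(u)\in\mathcal S(m^{-\theta}K+C)$, where $C=2c^*+\delta_0^{-\theta}$.*

**Proof of Theorem 2.5 assuming Propositions 3.1 and 3.2.** The operator $T_n$ maps $\mathcal S(K)$ into $\mathcal S(\kappa m^{-\theta}K+\kappa C)$. By (2.6), $\kappa m^{-\theta}<1$, and so $\kappa m^{-\theta}K+\kappa C\le K$ for all large $K$. $\square$

To prove Proposition 3.1, we will evaluate (2.7) at a random point and take expectations. This produces an error term $K\,E X^{1+\theta}$, whereas we need one of order $K(EX)^{1+\theta}$. Jensen's inequality goes the wrong way. The next lemma overcomes this difficulty, using the slack in (2.7) to pay for the large values of $X$.

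**Lemma 3.3.** *Let $K>0$ and $c\ge0$. Suppose that the random variables $0\le X\le Y\le1$ satisfy*

$$
Y\ge\rho X-KX^{1+\theta} \tag{3.1}
$$

*and*

$$
P(X>s)\le\eta\,P(Y>s)\qquad\text{for all }s\ge c. \tag{3.2}
$$

*Then*

$$
\rho\,EX-EY\le\frac{Kc^\theta}{1-4\eta}\,EX. \tag{3.3}
$$

**Proof.** For $t\ge0$, let $g(t)=t\wedge Kt^{1+\theta}$. Since $\theta\le1$, the function $g$ is increasing, is Lipschitz with constant $2$, and satisfies $g(2t)\le4g(t)$. Set

$$
R=Y-\rho X+g(X).
$$

Then $R\ge0$. This follows from (3.1) when $g(X)=KX^{1+\theta}$, and from $Y\ge X$ and $\rho\le2$ when $g(X)=X$. Moreover $Y\le2X+R$, and so

$$
g(Y)\le4g(X)+2R.
$$

Write $Eg(X)=\int_0^\infty g'(s)P(X>s)\,ds$. Splitting the integral at $c$ and using (3.2), we get

$$
\begin{aligned}
Eg(X)&\le Eg(X\wedge c)+\eta\,Eg(Y)\\
&\le Kc^\theta EX+4\eta\,Eg(X)+2\eta\,ER.
\end{aligned}
$$

Since $\eta\le1/6$, we have $2\eta\le1-4\eta$. It follows that

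$$
(1-4\eta)\bigl(Eg(X)-ER\bigr)\le Kc^\theta EX.
$$

This is (3.3), because $Eg(X)-ER=\rho\,EX-EY$. $\square$

We now express the convolution as an average of values of $v$. The random variable $Z$ below is the dual variable of Siegmund [13]; introducing it amounts to the integration by parts used in [5]. For BRW, it is simply $x-N$.

**Proof of Proposition 3.1.** Write $\bar G=\bar G_n$ and $w=\bar G\circledast v$. Fix $x$, and set $H(y)=\bar G(y,x-y)$. By (G1), $H$ is increasing and

$$
H(y-h)\ge\bar G(y,x-y+h),\qquad H(x-h)\le\bar G(x,h)\qquad\text{for }h>0.
$$

Letting $h\downarrow0$ in the first inequality shows that $H$ is left continuous. Letting $h\to\infty$ in the second shows that $H(-\infty)=0$. Hence $H(y)=P(Z<y)$ for a random variable $Z$ with values in $(-\infty,\infty]$. With the convention $v(\infty)=0$, set

$$
X=v(Z),\qquad Y=v(Z-M),\qquad c=v(x-M).
$$

Let $V$ have tail $v$ and be independent of $Z$. By (2.1) and (G1),

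$$
\begin{aligned}
w(x)&=EH(V)=P(Z<V)=EX,\\
w(x-M)&\ge E\,\bar G(V+M,x-M-V)=P(Z<V+M)=EY.
\end{aligned}
$$

So it suffices to show that

$$
\rho\,EX-EY\le\kappa K\,(EX)^{1+\theta}. \tag{3.4}
$$

We check the hypotheses of Lemma 3.3. Clearly $0\le X\le Y\le1$, and (3.1) holds because $v\in\mathcal S(K)$. The inequality (3.2) is trivial for $s\ge1$. For $c\le s<1$, the set $\{y:v(y)>s\}$ is a half-line $(-\infty,z)$ with $z\le x-M$. Since $x-z-M\ge0$, (G2) gives

$$
P(X>s)=\bar G(z,x-z)\le\eta\,\bar G(z+M,x-z-M)=\eta\,P(Y>s).
$$

Thus (3.3) holds.

If $EY\ge\rho\,EX$, then (3.4) is trivial. Otherwise, since $Y\ge c$ on $\{Z<x\}$, (G3) gives

$$
\rho\,EX>EY\ge c\,P(Z<x)=c\,\bar G(x,0)\ge\alpha c.
$$

Substituting $c\le(\rho/\alpha)EX$ into (3.3) yields (3.4). $\square$

It remains to treat the nonlinearity. This is the computation behind (3.10) of [5], written in terms of (2.7).

**Proof of Proposition 3.2.** Fix $x$, and set $s=u(x)$, $q=Q_n(s)$ and $K'=m^{-\theta}K+C$. We must show that

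$$
Q_n(u(x-M))\ge q\,(\rho-K'q^\theta).
$$

The left side is at least $q$, so we may assume that $q>0$ and $K'q^\theta<\rho-1$. Since $K'\ge\delta_0^{-\theta}$, this forces $q<\delta_0\le Q_n(\delta_0)$. Hence $0<s<\delta_0$, and $s\le q/m$ by (2.3). The number $r=\rho-Ks^\theta$ therefore satisfies

$$
2\ge r\ge\rho-m^{-\theta}Kq^\theta>1.
$$

By (2.7), $u(x-M)\ge rs$. Applying (2.4) with $t=rs$, and using $q^{\theta^*}\le q^\theta$, we obtain

$$
Q_n(u(x-M))\ge Q_n(rs)\ge\frac{rq}{1+c^*q^\theta}\ge q\,(r-2c^*q^\theta)\ge q\,(\rho-K'q^\theta).\qquad\square
$$

This completes the proof of Theorem 2.5, and hence of Theorem 2.4.

## 4. Example: branching random walk

The recursion (1.1) is the case $Q_n=Q$, $\bar G_n(y,\cdot)=\bar G$ of (2.2). Only the assumptions need to be checked, which we do along the lines of Section 4.1 of [5].

**Proof of Theorem 1.1.** Set $m_1=\sum_kkp_k>1$ and $D=\sum_kk^{1+\theta^*}p_k$, and fix $m\in(1,2\wedge m_1)$. For $t\in[0,1]$,

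$$
0\le kt-\bigl(1-(1-t)^k\bigr)\le kt\wedge(kt)^2\le(kt)^{1+\theta^*}.
$$

Consequently,

$$
m_1t\,(1-Dt^{\theta^*})\le Q(t)\le m_1t.
$$

For small enough $\delta_0$, this gives (2.3). It also gives, for $0<s<t\le2(\delta_0\wedge s)$,

$$
\frac{Q(t)}{Q(s)}\ge\frac ts\,(1-2Ds^{\theta^*})\ge\frac ts\cdot\frac1{1+4D\,Q(s)^{\theta^*}},
$$

where we used $s\le Q(s)$ and $1-y\ge1/(1+2y)$ for $y\in[0,1/2]$. So Assumption 2.1 holds with $c^*=4D$.

Adding a constant $\ell$ to every step shifts $\mathcal M_n$ by $n\ell$, and does not change $\mathcal M_n-\operatorname{Med}(F_n)$. Choose $\ell\ge0$ with $\bar G(-\ell)>1/m$. The shifted steps, whose tail is $\bar G(\cdot-\ell)$, then satisfy (G1) and (G3). They also satisfy (G2), with new constants, since (1.2) implies that

$$
\bar G(x+h-\ell)\le e^{-a(h-\ell)}\bar G(x)\le e^{-ah/2}\bar G(x-\ell)
$$

for $x\ge0$ and $h\ge2(\ell+M_0)$.

Finally, $Q(s)>s$ on $(0,1)$ because $p_1<1$. For the shifted walk, $(T_nu)(x)=E\,Q(u(x-N-\ell))$. Hence (2.5) holds with $\tilde Q=Q$, for any $B$ such that $P(|N+\ell|>B)\le\gamma$. The result now follows from Theorem 2.4. $\square$

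## 5. A question

The power in (2.4) provides the gain $m^{-\theta}$ that offsets the loss $\kappa$. One may ask whether Theorem 2.4 remains true when $c^*Q_n(s)^{\theta^*}$ is replaced by $\omega(Q_n(s))$, for an increasing function $\omega\ge0$ with $\int_0^1\omega(t)\,dt/t<\infty$. For BRW, this would correspond to the condition $\sum_kp_k\,k\log k<\infty$. The proof given here does not settle this as it stands, since a slowly varying $\omega$ cannot offset the factor $(1-4\eta)^{-1}$ in Lemma 3.3.
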